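\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{majthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exa}[prop]{Example}
\newtheorem*{kam}{KAM Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\title{Meandering invariant tori of all orders are generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

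\begin{document}

\begin{abstract}
Let $h$ be an analytic integrable Hamiltonian with $d\ge2$ degrees of freedom which fails to be quasi-convex in a generic way. We show that, in a full neighborhood of $h$, meandering invariant tori of any given order exist for an open and dense set of perturbations, and meanders of infinite order exist for a residual set. Both results come from a criterion with no smallness or non-degeneracy assumption: for a generic analytic Hamiltonian, a Diophantine Lagrangian torus is a limit of meanders if and only if its twist form is not definite.
\end{abstract}
\maketitle

\section{Introduction}

The invariant tori that KAM theory produces for a small perturbation of an integrable Hamiltonian $h(I)$ are graphs over the angles. If $h$ is not quasi-convex, the perturbed system may also carry \emph{meanders}: invariant Lagrangian tori that are homotopic to a graph but fold over it. A meander can carry a finer meander, and so on.

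Kaloshin, Koval and Pan \cite{KKP} studied this for two degrees of freedom. For a generic isoenergetically degenerate $h$ and a perturbation $p$ of size $\e$ in a cusp-shaped set, they obtain a first order meander. They obtain meanders of higher and infinite order after replacing $p$ by a suitable perturbation within distance $\exp(-1/\e)$. This leaves open whether higher order meanders are typical, or even dense, and what happens outside the cusp. We prove that they are typical in a full ball, for any number of degrees of freedom.

\smallskip
Let $d\ge2$ and $\T=\R/2\pi\Z$. Let $D\subset\R^d$ be bounded and open, and put $M=\T^d\times D$, with coordinates $(\varphi,I)$ and projections $\pi_\varphi,\pi_I$. Fix $r,s>0$. Let $\cA$ be the Banach space of bounded holomorphic functions on $\{|\im\varphi|<s,\ \dist(I,D)<r\}$ that are real at real points, with the supremum norm. A \emph{KAM torus} of $H\in\cA$ is an analytic embedded invariant Lagrangian torus in $M$ whose flow is analytically conjugate to a Diophantine linear flow.

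Let $\pi$ be a $C^1$ map from an open set to a $d$-torus $X$ of normalized volume one. A \emph{strip} in $X$ is the image of $(\text{open arc})\times\T^{d-1}$ under a $C^1$ diffeomorphism $\T^d\to X$. An embedded torus $\cT$ in the domain of $\pi$ is a \textbf{$\delta$-meander for $\pi$} if
\begin{itemize}
\item $\pi|_{\cT}$ is homotopic to a diffeomorphism, and
\item outside two strips of total volume less than $\delta$, every point of $X$ is a regular value of $\pi|_\cT$ with exactly three preimages.
\end{itemize}
This condition is open in $\pi$ and $\cT$ for the $C^1$ topology.

A \emph{$\delta$-chain} is a sequence of KAM tori $\cT_1,\cT_2,\dots$ in which $\cT_1$ is a $\delta$-meander for $\pi_\varphi$, and $\cT_{i+1}$ is a $\delta$-meander for the nearest point projection of a tubular neighborhood of $\cT_i$ onto $\cT_i$. We call $\cT_q$ a \textbf{$\delta$-meander of order $q$}.

\begin{Main}\label{A}
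Let $h(I)\in\cA$ be admissible at $I_*\in D$ (Definition~\ref{flex}). There are $\e_0,C>0$ with the following property. For every $q\ge1$ and $\delta>0$, the ball $\{\|p\|<\e_0\}\subset\cA$ contains an open and dense set of $p$ for which $h+p$ has a $\delta$-meander of order $q$ in the region $|I-I_*|<C\|p\|^{1/3}$.
\end{Main}

Admissibility is a generic form of the failure of quasi-convexity, and it is weaker than the hypothesis of \cite{KKP}. Following that paper, we call the Hausdorff limit of an infinite chain an \textbf{infinite order meander}, or \textbf{nopal}.

\begin{Main}\label{B}
Under the same assumption, for a residual set of $p$ in this ball and every $\delta>0$, the Hamiltonian $h+p$ has continuum many disjoint nopals, limits of $\delta$-chains, in the same region. Each of them is a topologically embedded invariant $d$-torus with a minimal and uniquely ergodic flow. Every nonempty relatively open subset of it has infinite $d$-dimensional Hausdorff measure.
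\end{Main}

In particular, no open piece of these tori is a Lipschitz submanifold. Both theorems follow from a statement in which $H$ need not be close to integrable. Its precise form is Theorem~\ref{D}.

\begin{Main}\label{C}
For a residual set of $H\in\cA$, a KAM torus of $H$ is a limit of KAM tori meandering along it if and only if its twist form is not definite.
\end{Main}

The ``only if'' part is the known multidimensional Birkhoff theorem, and the new part is the converse. Some genericity is necessary, as $H=h$ shows. Our generic sets are not explicit, so Theorem~\ref{A} does not contain the explicit condition for first order meanders in \cite{KKP}. We do not know whether the set in Theorem~\ref{B} has interior, or whether it is prevalent.

\subsection{Creation of meanders at resonances of high order}
The basic mechanism is separatrix reconnection in the family $y^3/3-ay+V(x)$. Just after reconnection there is a channel of folded invariant curves. Their period is large at both sides of the channel, so the twist vanishes on one of them and the construction can be repeated \cite{Si,KKP}.

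We apply this mechanism at resonances of order $n\to\infty$ accumulating on one fixed KAM torus. The resonant potential $V$ is then exponentially small in $n$, but the non-integrable remainder is smaller than every exponential. So we can correct the resonant system by exponentially small elements of $\cA$, which tend to zero as $n\to\infty$ and still dominate the remainder. This gives density. Openness comes from the persistence of the tori on which the twist vanishes.

\section{Precise statement of results}

For a function $N$ of the actions and a given point, write $\omega=\nabla N$, $Q=D^2N$ and $B=D^3N$ at that point. The \emph{twist form} is the restriction of $Q$ to $\omega^\perp$.

\begin{defi}\label{flex}
$N$ has a \emph{flex} at the point if there is a unit vector $v$ with
\begin{align}
&\omega\cdot v=0,\qquad Q(v,v)=0,\tag{a}\\
&\det Q\ne0,\tag{b}\\
&B(v,v,v)\neq0,\tag{c}\\
&B(v,v,Q^{-1}\omega)\neq0.\tag{d}
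\end{align}
It is \emph{admissible} at the point if it has a flex there, or if $\omega\ne0$, $\det Q\neq0$ and the twist form takes both signs.
\end{defi}

\begin{prop}
Consider the integrable $h\in\cA$ having a point of $D$ where $\omega\ne0$ and the twist form is not definite. Those with a flex form an open and dense subset. For $d=2$, a flex is a point satisfying conditions \textup{(a)--(d)} of \cite[Definition 2.1]{KKP}.
\end{prop}
\begin{proof}
Density follows from Lemma~\ref{jets} below, by adding a cubic polynomial to $h$. By (b) and (d), the function $Q(v,v)$ has a simple zero along the curve on which $\nabla h$ is a multiple of $\omega$. This gives openness.

For $d=2$, (a) and (b) make $Q^{-1}\omega$ parallel to $v$, so (c) and (d) are equivalent when $\omega\neq0$, and $\det Q<0$. The derivative of $D^2h(\nabla h^\perp,\nabla h^\perp)$ along $\nabla h^\perp$ is $D^3h(\nabla h^\perp,\nabla h^\perp,\nabla h^\perp)$. This identifies (c) with the third order condition of \cite{KKP}.
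\end{proof}

The resonance condition (e) of \cite{KKP} is not needed.

Near a KAM torus $\cT$ there is, for every $m\ge4$, a \emph{Birkhoff chart}: analytic symplectic coordinates $(\theta,J)$ in which $\cT=\{J=0\}$ and $H=N(J)+O(|J|^m)$. The twist form of $\cT$ is that of $N$ at $0$. We call $\cT$ a \emph{flex torus} if $N$ has a flex at $0$. Its twist form is then not definite. A \emph{parametrization} of a torus is a smooth embedding of $\T^d$ onto it.

\begin{defi}
A sequence of tori $\cT_j$ \emph{meanders along} $\cT$ if the following two conditions hold.
\begin{itemize}
\item Suitable parametrizations of $\cT_j$ converge uniformly to a parametrization of $\cT$.
\item For every $\delta>0$ and every $C^2$ map $\pi$ from a neighborhood of $\cT$ to $\T^d$ that restricts to a diffeomorphism on $\cT$, the torus $\cT_j$ is a $\delta$-meander for $\pi$ when $j$ is large.
\end{itemize}
\end{defi}

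\begin{Main}\label{D}
There is a residual set $\cR\subset\cA$ with the following property. Let $H\in\cR$ and let $\cT$ be any KAM torus of $H$.
\begin{enumerate}
\item If the twist form of $\cT$ is not definite, some sequence of flex tori of $H$ meanders along $\cT$.
\item If it is definite, no sequence of KAM tori of $H$ meanders along $\cT$.
\end{enumerate}
\end{Main}

Part (1) applies again to each torus it produces. Since $\pi$ is arbitrary, the chains can also be formed with the angle maps of any local normal coordinates, as in \cite{KKP}.

\section{Some history and examples}

\subsection{Earlier work}
Reconnection in nontwist systems was described by Howard and Hohs \cite{HH}. Sim\'o \cite{Si} analyzed meandering curves of area-preserving maps and found higher order ones numerically. Persistence of twistless tori was studied by Delshams and de la Llave \cite{DL} and by Gonz\'alez-Enr\'iquez, Haro and de la Llave \cite{GHL}. Figueras, Haro and Luque \cite{FHL} gave computer-assisted proofs for individual meandering curves. In the convex case, meanders are excluded by the Birkhoff theorems of Polterovich \cite{Pol}, Bialy and Polterovich \cite{BP}, and Arnaud \cite{Ar}.

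The closest work is \cite{KKP}. We use none of its theorems, but we take from it the inductive scheme of resonant normal form, meandering channel, action-angle variables and twistless torus. We also take the idea of correcting a channel by an analytic perturbation. The use of high order resonances to prove generic analytic properties goes back at least to Zehnder \cite{Ze}. The limit construction in Theorem~\ref{B} is in the spirit of Anosov and Katok \cite{AK}.

\subsection{Two examples}
\begin{exa}
$h=I_1^2+I_2^3$ has a flex at every point of the curve $4I_1^2+3I_2^3=0$, $I_2<0$, whether resonant or not.
\end{exa}
\begin{exa}
$h=I_1^2+I_2^2-I_3^2$ has no flex, since $B=0$. It is nevertheless admissible wherever $h>0$, because its twist form is indefinite there.
\end{exa}

\section{Structure of the proof}

Theorem~\ref{D} is a Baire category consequence of the three results below. Closeness of tori refers to suitable parametrizations.

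\subsubsection*{Stage 1: Persistence} This is done in Section~\ref{s.kam}.
\begin{majthm}\label{T1}
If $\cT$ is a flex torus of $H$, then every $H'$ near $H$ has a flex torus which tends to $\cT$ in $C^2$ as $H'\to H$.
\end{majthm}

\subsubsection*{Stage 2: Normal forms and correctors} In Section~\ref{s.nf} we show that $H$ is integrable near a resonance of high order, up to a super-exponentially small error. We also show that a prescribed exponentially small change of the integrable part can be realized in $\cA$ with high relative accuracy.

\subsubsection*{Stage 3: Creating a flex} In Section~\ref{s.flex} one such correction removes all degeneracies from a torus whose twist form has a null vector.
\begin{majthm}\label{T2}
If the twist form of a KAM torus $\cT$ of $H$ is not definite, there are $H_n\to H$ with flex tori converging to $\cT$ in $C^1$.
\end{majthm}

\subsubsection*{Stage 4: Constructing a meandering channel} In Section~\ref{s.ch} two corrections open a channel. The correction of Stage 3 then turns a twistless torus of the channel into a flex torus.
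\begin{majthm}\label{T3}
Let $\cT$ be a flex torus of $H$. There are $H_n\to H$ and flex tori $\cT_n$ of $H_n$, converging to $\cT$ in $C^0$, with the following property. Suppose that maps $\pi_n$ to $\T^d$ converge in $C^1$ near $\cT$, possibly along a subsequence, to a map that restricts to a diffeomorphism on $\cT$. Then for each $\delta>0$, the torus $\cT_n$ is a $\delta$-meander for $\pi_n$ for all large $n$ in that subsequence.
\end{majthm}

The main theorems are deduced in Section~\ref{s.end}.

\section{Persistence of flex tori}\label{s.kam}

Put $\cD(\rho,\sigma)=\{|\im\theta|<\rho,\ |J|<\sigma\}$. Holomorphic functions are real at real points, and $\langle\cdot\rangle$ is the mean over the angles. A vector $\omega$ is \emph{$\alpha$-Diophantine} if $|l\cdot\omega|\ge\alpha|l|^{-d}$ for all $l\in\Z^d\setminus\{0\}$.

In this section $\Lambda\ge2$, the exponents $c,c_i$ depend only on $d$, and $O^*(x)$ denotes a quantity bounded by $\Lambda^cx$. We assume that $N$ is holomorphic on $|J|<1/\Lambda$, with $|D^2N|\le\Lambda$ and $|(D^2N)^{-1}|\le\Lambda$ there.

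\begin{kam}
Let $|f|\le\epsilon\le\Lambda^{-c_0}$ on $\cD(1/\Lambda,1/\Lambda)$. Let $J_0$ be real, with $|J_0|\le\Lambda^{-c_0}$ and $\omega=\nabla N(J_0)$ $\Lambda^{-1}$-Diophantine. Then $N+f$ has an invariant Lagrangian torus $\vartheta\mapsto(\vartheta+U,J_0+W)$ with flow $\dot\vartheta=\omega$. On $|\im\vartheta|<\Lambda^{-c_0}$, the functions $U,W$ are holomorphic, of size $O^*(\sqrt\epsilon)$, and continuous in $J_0$.
\end{kam}

This is \cite[Theorem A]{Po01}, applied as in Section 2 of that paper on an action ball of radius $\sqrt\epsilon$. No bound on $|\omega|$ is involved.

\begin{lem}\label{lin}
If $\epsilon\le\Lambda^{-c_1}$, this torus is $O^*(\epsilon)$-close in $C^2$ to $\{J=J_0\}$. Its forms $Q$ and $B$ are within $O^*(\epsilon)$ of $D^2N(J_0)$ and $D^3N(J_0)$, and they are continuous in $J_0$.
\end{lem}
\begin{proof}
With $\partial_\omega=\omega\cdot\partial_\vartheta$, invariance means
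\[
\partial_\omega W=-\partial_\theta f,\qquad \partial_\omega U=\nabla N(J_0+W)-\omega+\partial_Jf .
\]
On functions of mean zero, $\partial_\omega^{-1}$ has norm $O^*(1)$ after halving the strip. The first equation gives $W-\langle W\rangle=O^*(\epsilon)$. The mean of the second then gives $\langle W\rangle=O^*(\epsilon)$. After a shift of $\vartheta$, the second equation gives $U=O^*(\epsilon)$.

In the symplectic chart $(\vartheta+U,\ J_0+W+(1+DU)^{-\top}J)$, the Hamiltonian is $\mathrm{const}+\omega\cdot J+O(|J|^2)$. Its terms of degree two and three are within $O^*(\epsilon)$ of those of $N$ at $J_0$. Two generating functions of size $O^*(\epsilon)$ remove their dependence on $\vartheta$. The brackets of these functions with $\omega\cdot J$ are prescribed and of size $O^*(\epsilon)$, so the two terms change by $O^*(\epsilon)$. Every step is continuous in $J_0$.
\end{proof}

\begin{lem}\label{kamflex}
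Suppose also that $|\nabla N(0)|\le\Lambda$, and that $N$ has a flex at $0$ with the numbers in \textup{(c)} and \textup{(d)} at least $1/\Lambda$ in modulus. Let $0<\beta\le\Lambda^{-2c_2}$ and $|f|\le\Lambda^{-c_2}\beta^3$ on $\cD(1/\Lambda,\Lambda^{c_2}\beta)$. Then $N+f$ has a flex torus that is $\Lambda^{c_2}\beta$-close in $C^2$ to $\{J=0\}$.
\end{lem}
\begin{proof}
The vectors that are not $\alpha$-Diophantine fill a fraction $O(\alpha/\beta)$ of any ball of radius $\beta$. So there is an $\omega'$ within $\beta$ of $\omega=\nabla N(0)$ that is $\alpha$-Diophantine with $\alpha\asymp\beta$. Choose a unit vector $v'\perp\omega'$ within $O^*(\beta)$ of $v$. Define $J(\tau)$ near $0$ by $\nabla N(J(\tau))=\tau\omega'$, and put $q(\tau)=D^2N(J(\tau))(v',v')$. Then
\[
q(1)=O^*(\beta),\qquad q'(\tau)=B(v,v,Q^{-1}\omega)+O^*(\beta+|\tau-1|).
\]
Hence $q$ has a zero $\tau_1=1+O^*(\beta)$.

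Substitute $J=J(\tau_1)+\beta J'$ and divide the Hamiltonian by $\beta^2$, which only rescales time. The Hessian of $N$ is unchanged, the Diophantine constant becomes of order one, and the perturbation has size at most $\Lambda^{-c_2}\beta$. Lemma~\ref{lin} now applies for $|\tau-\tau_1|\le\Lambda^{-c}\beta$, with $c$ independent of $c_2$.

In the original variables, the resulting tori have frequencies $\tau\omega'$. Their forms $Q_\tau$ and $B_\tau$ differ from those of $N$ at $J(\tau)$ by $O^*(\Lambda^{-c_2}\beta)$ and $O^*(\Lambda^{-c_2})$ respectively. At the two ends of the interval, $q$ has opposite signs and modulus at least $\Lambda^{-c-2}\beta$. If $c_2$ is large, the continuous function $Q_\tau(v',v')$ therefore vanishes somewhere, and (b)--(d) still hold there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
In a Birkhoff chart, fix $\Lambda$ so that $N$ satisfies the hypotheses above. The remainder is $O(\beta^4)$ on $|J|<\Lambda^{c_2}\beta$. So for small $\beta$, Lemma~\ref{kamflex} applies whenever $\|H'-H\|\le\beta^4$.
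\end{proof}

\section{Resonant normal forms and correctors}\label{s.nf}

From now on $n\to\infty$ along a sequence, and all objects may depend on $n$. A number is
\begin{itemize}
\item \emph{moderate} if it is $O(e^{Cn})$ for some $C$,
\item \emph{appreciable} if its inverse is moderate,
\item \emph{negligible} if it is $O(e^{-Cn})$ for every $C$.
\end{itemize}
An analytic map on a real compact set is \emph{moderate} if it extends, with a moderate bound, to a complex neighborhood of appreciable width. By Cauchy's estimates and the contraction principle, moderate maps are closed under differentiation, composition, and solving equations with an appreciable Jacobian. The symbol $O^*(x)$ now denotes $x$ times a moderate factor whose exponent $C$ does not depend on the parameters still to be chosen.

Let $k\in\Z^d$ be either primitive with $|k|=n$, or zero. A function is \emph{resonant} if it depends only on $x=k\cdot\theta$ and $J$.

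\subsection{Averaging}
The following is a variant of the normal form lemma of \cite{Po93}.

\begin{lem}\label{aver}
Given $\rho,b_0>0$, there is $b$ such that the following holds for large $n$ and any $\sigma\le1$. Suppose that on $|J|<\sigma$
\begin{equation}\label{nonres}
|l\cdot\nabla N(J)|\ge n^{-b_0}\qquad(l\in\Z^d\setminus\Z k,\ |l|\le n^3).
\end{equation}
Let $g$ be resonant and $|g|+|f|\le n^{-b}\sigma$, in the supremum norm on $\cD(\rho,\sigma)$. Then there is a symplectic map $\Psi:\cD(\rho/2,\sigma/2)\to\cD(\rho,\sigma)$ with $|\Psi-\id|\le n^b|f|/\sigma$ and
\[
(N+g+f)\circ\Psi=N+g+g'+R,\qquad |g'|\le2|f|,\qquad |R|\le2^{-n^2}|f|.
\]
The function $g'$ is resonant and depends continuously on $(g,f)$. If $g=0$ and $f=O(|J|^4)$, then $g'=O(|J|^4)$.
\end{lem}
\begin{proof}
We make $\lceil n^2\rceil$ steps, each losing an equal share of the widths. At each step write $f=f_0+f_1+f_2$. Here $f_0$ is the average of $f$ over the subtorus $\{k\cdot\theta=0\}$, and $f_1$ consists of the remaining harmonics with $|l|\le n^3$. Then $|f_0|\le|f|$, and $|f_2|=o(|f|)$ after a loss of width of order $n^{-2}$.

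By \eqref{nonres}, the equation $\{N,\chi\}=-f_1$ has a solution with $|\chi|\le n^{C}|f|$. For large $b$, its flow $X^t$ moves points by less than the allowed loss. The map $X^1$ replaces $g$ by $g+f_0$, and $f$ by
\[
f_2+\int_0^1\{g+f-(1-t)f_1,\chi\}\circ X^t\,dt .
\]
This is at most $o(|f|)+n^{C}\sigma^{-1}(|g|+|f|)|f|\le|f|/2$. The estimates follow by summing over the steps. Each step is continuous in the data and preserves the property that $g$ and $f$ are $O(|J|^4)$.
\end{proof}

Fix a KAM torus $\cT$ of $H$. We work in a Birkhoff chart whose order $m$ is large and independent of $n$.

Suppose we are given vectors $k$, real points $J_n\to0$, a constant $\kappa>0$, and bounded holomorphic functions $N_n(J)$ satisfying \eqref{nonres} on a ball $|J-J_n|<n^{-b_1}$. Put
\[
\lambda=e^{-\kappa n/100},\qquad \cD_j=\{|\im\theta|<\rho,\ |J-J_n|<\rho\lambda^j\}.
\]
The constant $\rho>0$ is independent of $n$ and may be decreased finitely many times.

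\begin{defi}
A \emph{model of stage $j$}, $1\le j\le4$, consists of Hamiltonians $H_n\to H$ in $\cA$ and real symplectic embeddings $\Psi$ of $\cD_j$, with $\|\Psi-\id\|_{C^1}\to0$, such that on $\cD_j$
\[
H_n\circ\Psi=G+R,\qquad G=N_n+g .
\]
Here $g$ is resonant, $|g|=O(\lambda^{100})$, and $R$ is negligible.
\end{defi}

\begin{lem}\label{start}
\textup{(i)} There is a model of stage $1$ with $k=0$, $J_n=0$, $g=0$ and $N_n-N=O(|J|^4)$.

\textup{(ii)} If $\cT$ is a flex torus, there is a model of stage $1$ with $k$ primitive and $u=k/n\to v$, such that $N_n-N\to0$ in $C^6$ on the ball $|J-J_n|<n^{-b_1}$ and
\begin{equation}\label{center}
u\cdot\nabla N_n(J_n)=0,\qquad D^2N_n(J_n)(u,u)=0 .
\end{equation}
\end{lem}
\begin{proof}
In both cases $H_n=H$.

(i) Since $\omega$ is Diophantine, \eqref{nonres} holds for $N$ on a ball whose radius is a negative power of $n$. If $m$ is large, Lemma~\ref{aver} applies to $f=H-N$. Take $N_n=N+g'$.

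(ii) The vector $v$ is not parallel to an integer vector, because $v\cdot\omega=0$. Rounding large multiples of $v$ gives primitive vectors $k$ with $n=|k|\to\infty$ and $|u-v|=O(1/n)$.

Any $l\in\Z^d\setminus\Z k$ has a component of length at least $1/n$ in $k^\perp$. Hence the slabs $\{|l\cdot\omega'|<n^{-3}|l|^{-d-1}\}$ fill a fraction $O(1/n)$ of any ball of radius $1/n$ in $k^\perp$. Choose $\omega'\in k^\perp$ outside these slabs and within $O(1/n)$ of $\omega$. By (b) and (d), as in Lemma~\ref{kamflex}, there is a point $J_n^0=O(1/n)$ at which $\nabla N=\tau\omega'$, with $\tau\to1$, and $D^2N(u,u)=0$. Then \eqref{nonres} holds with $b_0=3d+7$ on the ball of radius $\sigma=n^{-3d-10}$ about $J_n^0$.

On this ball $H-N=O(n^{-m})$. Apply Lemma~\ref{aver}, and put $N_n=N+\langle g'\rangle$ and $g=g'-\langle g'\rangle$. The function $g$ has only harmonics in $\Z k\setminus\{0\}$. So $|g|\le e^{-\kappa n}$ on a narrower strip, for some $\kappa>0$.

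Finally, the covectors $Qv$ and $B(v,v,\cdot)$ are independent, by (a)--(c). The implicit function theorem gives a solution $J_n$ of \eqref{center} within $O(n^{-m}\sigma^{-2})$ of $J_n^0$. For large $m$ all the requirements hold, with a slightly larger $b_0$.
\end{proof}

\subsection{Correctors}

\begin{lem}\label{approx}
For every small complex neighborhood $U$ of $\cT$ there are a complex neighborhood $U'$ and a constant $C$ with the following property. If $\psi$ is holomorphic on $U$, $|\psi|\le1$ and $0<\eta<1$, then some $\mu\in\cA$ satisfies $\|\mu\|\le C\eta^{-C}$ and $|\mu-\psi|\le\eta$ on $U'$.
\end{lem}
\begin{proof}
Regard $M$ as part of a large flat $2d$-torus. For each $j$ there is a cutoff $\chi_j$ with $|\partial^\alpha\chi_j|\le(Cj)^{|\alpha|}$ for $|\alpha|\le j$, supported in a fixed compact subset of $U\cap M$ and equal to $1$ on a fixed real neighborhood of $\cT$ \cite[Theorem 1.4.2]{Ho}. The product $\chi_j\psi$ satisfies bounds of the same form. So its Fourier coefficients are at most $(C_1j/|l|)^j$.

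Let $\mu$ be its Fourier sum over $|l|\le e^2C_1j$. Then $\|\mu\|\le e^{C_2j}$, and $|\mu-\psi|=O(e^{-j})$ on the real neighborhood. The two-constants theorem, applied on complex lines, gives $|\mu-\psi|=O(e^{-j/2})$ on a complex neighborhood independent of $j$ and $\psi$. Take $j$ of order $1+\log(1/\eta)$.
\end{proof}

\begin{prop}\label{corr}
Consider a model of stage $j\le3$, and a fixed number of resonant functions $\psi_0,\dots,\psi_\nu$ with moderate bounds on $\cD_j$. Let $\eta=e^{-Ln}$ with $L>0$ arbitrary, and let $t=e^{-L'n}$ with $L'\geq L$ sufficiently large. Then for each $\xi\in[-1,1]^\nu$ there is a model of stage $j+1$ with
\[
G_\xi=G+t\Big(\psi_0+\sum_{i\geq1}\xi_i\psi_i+e_\xi\Big),\qquad |e_\xi|\le\eta\ \text{ on }\cD_{j+1}.
\]
The resonant function $e_\xi$ is continuous in $\xi$, and all bounds are uniform in $\xi$. The domain $\cD_{j+1}$ does not depend on $L$ or $L'$.
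\end{prop}
\begin{proof}
Put $\sigma=\rho\lambda^j$. Since $\Psi$ is $C^1$-close to the identity, the image of $\{J=J_n\}$ contains a graph $J=\Sigma(\theta)$ over $|\im\theta|<\rho/2$, with $|D\Sigma|\le1$. The function $\psi_i\circ\Psi^{-1}$ is defined for $|J-\Sigma(\theta)|<\sigma/4$.

Take its Taylor polynomial of a fixed degree $j_0$ in $J-\Sigma(\theta)$. This polynomial is holomorphic and moderately bounded on a complex neighborhood of $\cT$ that does not depend on $n$ or $j_0$. Where $|J-\Sigma(\theta)|=O(\lambda\sigma)$, it differs from $\psi_i\circ\Psi^{-1}$ by $O^*(\lambda^{j_0})$. This is $o(\eta)$ if $j_0$ is large. Lemma~\ref{approx} then gives $\mu_i\in\cA$ of moderate norm with $\mu_i\circ\Psi-\psi_i=o(\eta)$ on $\cD_{j+1}$, after decreasing $\rho$.

Choose $L'$ so that $t\|\mu_i\|$ and $t|\psi_i|$ are $O(\lambda^{100})$. Replace $H_n$ by $H_n+t(\mu_0+\sum\xi_i\mu_i)$. In the chart $\Psi$ this Hamiltonian equals
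\[
N_n+\Big[g+t\psi_0+t\sum\xi_i\psi_i\Big]+f+R,\qquad |f|=o(t\eta).
\]
Apply Lemma~\ref{aver}, with the bracket as the resonant part and with $R$ carried along, and put $e_\xi=g'/t$. The new change of variables is $O(\lambda^{95})$-close to the identity. So it tends to the identity in $C^1$ after a further decrease of $\rho$.
\end{proof}

The error $t\eta$ is small compared with $t$, but we cannot make it smaller than every power of $t$. We will remove its effect on finitely many quantities by Brouwer's theorem: a continuous map $\xi\mapsto\xi+O^*(\eta)$ on $[-1,1]^\nu$ covers $[-\frac12,\frac12]^\nu$ when $L$ is large.

\section{Creating a flex}\label{s.flex}

\begin{lem}\label{jets}
Let $v$ be a unit vector, let $\omega\cdot v=0$ and $Q(v,v)=0$, and let $\epsilon>0$. There is a pair $(Q',B')$ within $\epsilon$ of $(Q,B)$ with $Q'(v,v)=0$ and
\[
\big|\det Q'\cdot B'(v,v,v)\cdot B'(v,v,\operatorname{adj}(Q')\omega)\big|\ge c(d)\,|\omega|\,\epsilon^{2d+1}.
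\]
\end{lem}
\begin{proof}
Choose an orthonormal basis with $v=e_1$ and $\omega=|\omega|e_2$. The product is $|\omega|$ times a fixed homogeneous polynomial of degree $2d+1$ on the space $\{Q'_{11}=0\}$. This polynomial is not zero, since its three factors are not. Translation does not change its part of top degree. So its supremum on any ball of radius $\epsilon$ is at least $c\,\epsilon^{2d+1}$.
\end{proof}

For $k\ne0$, complete $k$ to a unimodular matrix with moderate entries. This gives linear symplectic coordinates $(x,\tilde\theta,Y,Z)$, with $Y$ conjugate to $x$ and $Z\in\R^{d-1}$, in which $G=G(x,Y,Z)$. The first integrals $Z$ are linear coordinates of the component of $J-J_n$ in $k^\perp$. The difference $Y-u\cdot(J-J_n)/n$ is linear in $Z$.

A \emph{regular torus} of a model is a set $\cM=\Gamma\times\T^{d-1}\times\{Z_0\}$ contained in $\{|J-J_n|=O(\lambda^{10})\}$. Here $\Gamma$ is an essential closed curve in a level $\{G(\cdot,\cdot,Z_0)=E_0\}$, on which $|\partial_{x,Y}G|$ is appreciable. For $k=0$, the regular torus is $\cM=\{J=0\}$.

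\begin{lem}\label{aa}
Near a regular torus with $k\neq0$ there are moderate action-angle coordinates for $G$. The actions are $Z$ and $A(G,Z)$, where $A(E,Z)=\frac1{2\pi}\oint Y\,dx$. The derivative $A_E$ is moderate and appreciable.
\end{lem}
\begin{proof}
The curve $\Gamma$ has a tubular neighborhood of appreciable width, so its length is moderate. Cover it by a cyclic chain of moderately many moderate flow boxes. The time needed to cross a box and the corresponding increment of $\tilde\theta$ are moderate functions of the conserved quantities $(E,Z)$. They are defined on one complex neighborhood of $(E_0,Z_0)$, common to all boxes.

Adding these quantities shows that the period $2\pi|A_E|$ is moderate. It also shows that, during one period, the solution starting on a moderate transversal is a moderate function of $(E,Z)$ and time. Since $|\oint G_Y\,dt|=2\pi$, the period is appreciable, and $G_Y$ is appreciable at some point of $\Gamma$.

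Take the Lagrangian section $\{x=\mathrm{const},\ \tilde\theta=0\}$ through this point. The Liouville--Arnold chart is obtained by applying the flows of the actions to this section. The time $\vartheta$ flow of $A$ is the time $\vartheta A_E$ flow of $G$, followed by a translation of $\tilde\theta$ by $\vartheta A_Z$. Hence the chart is moderate.
\end{proof}

We denote the actions by $J'$, centered so that $\cM=\{J'=0\}$, and write $G=N'(J')$. For $k=0$ we take $J'=J$. In both cases $\nabla N'(0)$ is appreciable.

\begin{prop}\label{mk}
Let $\cM$ be a regular torus of a model of stage $j\le3$. Suppose that the twist form of $N'$ at $0$ has a null vector. Then for every $L_0$ there is a model of stage $j+1$ in which $H_n$ has a flex torus that is $e^{-L_0n}$-close to $\cM$ in $C^1$, in the chart of that model.
\end{prop}
\begin{proof}
The resonant functions $(G,Z)$, or $J$ if $k=0$, are moderate coordinates on the space of actions, with a moderate inverse. So there are cubic polynomials $\psi_i$ in these functions, with moderate coefficients, whose $3$-jets at $J'=0$ are the monomials of degree at most three. Apply Proposition~\ref{corr} to them, with $\psi_0=0$.

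The function $G+t\sum\xi_i\psi_i$ has the same tori and actions as $G$. Adding $te_\xi$ moves the level curves, and hence the action $A$, by $O^*(t\eta)$ on a complex neighborhood of appreciable size. Thus $G_\xi$ has a moderate action-angle chart whose central torus is $O^*(t)$-close to $\cM$. Its Hamiltonian $N'_\xi$ satisfies
\[
j^3_0N'_\xi=j^3_0N'+t\big(\xi+O^*(\eta)\big),
\]
and this jet is continuous in $\xi$. For large $L$, Brouwer's theorem shows that every $3$-jet within $t/2$ of $j_0^3N'$ is attained exactly.

By Lemma~\ref{jets} we can choose $\xi$ so that $N'_\xi$ has a flex at $0$, with appreciable numbers in (b)--(d). Now apply Lemma~\ref{kamflex} with a moderate $\Lambda$ and with the negligible remainder as $f$. Any sufficiently small appreciable $\beta$ is allowed. Taking first $t$ and then $\beta$ small gives the required closeness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
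A form that is not definite has a null vector. Apply Proposition~\ref{mk} to the model of Lemma~\ref{start}(i).
\end{proof}

\section{Constructing a meandering channel}\label{s.ch}

We prove Theorem~\ref{T3}. Choose the sign of $v$ so that $B(v,v,v)>0$, and start from the model of Lemma~\ref{start}(ii). The vectors $\omega$ and $Qv$ are nonzero and lie in $v^\perp$. So there are unit vectors $w\perp u$ converging to a vector $w_\infty$ with $\omega\cdot w_\infty\neq0$ and $Q(v,w_\infty)<0$. Put $\ell=\lambda^{10}$ and
\[
F(x,y,a)=G(x,J_n+yu+aw),\qquad |y|\le\ell,\quad|a|\le2\ell^3 .
\]
At every stage, the contribution of $g$ to $F$ is $O(\ell^7)$ in $C^6$. Hence
\[
F_{yyy}\asymp1,\qquad -F_{ya}\asymp1,\qquad |F_a|\asymp1 .
\]
By \eqref{center}, the function $F(x,\cdot,a)$ has one inflection point $y_0=O(\ell^3)$. Let $V(x,a)$ and $P(x,a)$ be the values of $F$ and $-F_y$ at this point. They are bounded in $C^4$, and they satisfy
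\[
P_a\asymp1,\qquad P(x,0)=O(\ell^7),\qquad V_x=O(\ell^7).
\]
Where $P>0$, the function $F(x,\cdot,a)$ has a local maximum $V_+$ at a point $y_+$ and a local minimum $V_-$ at a point $y_->y_+$. These satisfy $y_\pm=O(\ell^{3/2})$ and
\begin{equation}\label{crit}
\pm(V_\pm-V)\asymp P^{3/2},\qquad \mp F_{yy}(x,y_\pm,a)\asymp P^{1/2}.
\end{equation}

\subsection*{Step 1: Reconnection with separated critical points}
Let $a_0=O(\ell^7)$ be the least $a$ with $P(\cdot,a)\ge0$. Choose $x_0$ with $P(x_0,a_0)=0$; then also $P_x(x_0,a_0)=0$. Apply Proposition~\ref{corr} with the single function $\psi_0=\pm\sin(x-x_0)$. Choose the sign so that $|V_x(x_0,a_0)\pm t|\ge t$, and take $L$ so large that the error $e_\xi$ is at most $e^{-2n}$ in $C^6$.

Put $\epsilon=te^{-n}$ and $a_1=a_0+\epsilon$. Since $\psi_0$ does not depend on $y$, the new model satisfies
\[
P\ge c\,\epsilon\ \text{ for } a\ge a_1,\qquad P(x,a_1)=O(\epsilon)\ \text{ for }|x-x_0|\le\sqrt\epsilon,\qquad |V_x(x_0,a_1)|\ge t/2 .
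\]
Thus the values of $V(\cdot,a_1)$ at $x_0\pm\sqrt\epsilon$ differ by at least $t\sqrt\epsilon-O(\epsilon^{3/2})$. This is much larger than $\epsilon^{3/2}$. By \eqref{crit}, $\min_xV_+<\max_xV_-$ at $a=a_1$.

At $a=\ell^3$ the opposite inequality holds, because $P^{3/2}\asymp\ell^{9/2}$ and $V_x=O(\ell^7)$. So for some $a_*\in(a_1,\ell^3)$ and some points $x_\pm$,
\[
\min_xV_+(x,a_*)=V_+(x_+,a_*)=E_*=V_-(x_-,a_*)=\max_xV_-(x,a_*).
\]
Near $a_*$ the function $P$ is appreciable. Hence $y_\pm$ and $V_\pm$ are moderate, and $V_+-V_-$ is appreciable. In particular, $\dist(x_+,x_-)$ is appreciable.

\subsection*{Step 2: Opening the channel}
In this step $a=a_*$, and $t,\eta$ are new parameters. Put
\[
\psi_0=-\big(1-\cos(x-x_+)\big)\big(1-\cos(x-x_-)\big)\,D^2_JG(u,u).
\]
There is an appreciable $\gamma$ such that, for all $0<t\le1$,
\begin{equation}\label{quad}
\pm\big(V_\pm(x)+t\psi_0(x,y_\pm(x))-E_*\big)\ge2\gamma t\,\dist(x,x_\pm)^2 .
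\end{equation}
Indeed, for the upper sign both $V_+-E_*$ and $\psi_0(x,y_+)$ are nonnegative. The first is appreciable on an appreciable neighborhood of $x_-$. Outside that neighborhood, the second is at least an appreciable multiple of $\dist(x,x_+)^2$, by \eqref{crit}. The lower sign is symmetric.

Let $\psi_1,\dots,\psi_4$ be trigonometric polynomials in $x$ of degree two, with moderate coefficients, that are dual to the values and first derivatives at $x_\pm$. Apply Proposition~\ref{corr}. The new critical values are
\[
V_\pm+t\psi_0(x,y_\pm)+t\sum\xi_i\psi_i+O^*(t\eta),
\]
where the error is measured in $C^2$ and is continuous in $\xi$. The $1$-jet of $V_\pm+t\psi_0(x,y_\pm)$ at $x_\pm$ is $(E_*,0)$.

Fix $\eta$ small, then $t$, and let $\zeta\le t\eta$ be appreciable. By Brouwer's theorem, some $\xi=O^*(\eta)$ makes the new $1$-jets at $x_\pm$ exactly $(E_*\mp\zeta,0)$. The terms added to \eqref{quad} are then $O^*(t\eta)$ in $C^2$ and have zero derivative at $x_\pm$. So the resulting model of stage $3$ satisfies
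\begin{equation}\label{saddle}
V_\pm(x_\pm)=E_*\mp\zeta,\qquad \pm\big(V_\pm(x)-V_\pm(x_\pm)\big)\ge\gamma t\,\dist(x,x_\pm)^2 .
\end{equation}
All moderate bounds for this model are independent of $\zeta$. In the next step, $\zeta=e^{-L''n}$ with $L''$ large compared with their exponents.

\subsection*{Step 3: A twistless curve}
By \eqref{saddle}, for $a$ in an appreciable neighborhood of $a_*$ the two extrema remain unique, with appreciable second derivatives. They correspond to two saddles of $F(\cdot,\cdot,a)$. Put
\[
\zeta_+(a)=E_*-\min_xV_+,\qquad \zeta_-(a)=\max_xV_--E_* .
\]
Then $\zeta_\pm(a_*)=\zeta$, and $\zeta_\pm'$ is the value of $\mp F_a$ at the corresponding saddle. These two derivatives have opposite signs and size of order one. Let $\mathcal I\ni a_*$ be the interval, of length $O(\zeta)$, on which both $\zeta_\pm\ge\zeta^2$.

For $a\in\mathcal I$ and complex $x,y$ with $|\im x|\le1$ and $|y|\le\ell$, we have
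\begin{equation}\label{rouche}
F-E_*=\tfrac16D^3N_n(J_n)(u,u,u)\,y^3+O(\ell^4).
\end{equation}
So $F=E_*$ has three roots in $|y|<\ell$. For real $x$ they are real and distinct, except on two disjoint arcs $X_\pm$ near $x_\pm$, of length $O^*(\sqrt\zeta)$. Inside $X_+$ only the top root is real, and inside $X_-$ only the bottom root is real.

Hence the real level set is a single essential curve $\Gamma_a$, which runs as follows. It follows the bottom root from $X_+$ to $X_++2\pi$, and returns along the middle root to $X_-$. It then follows the top root to $X_-+2\pi$, and returns along the middle root to $X_++2\pi$. During this turn, $x$ varies in an interval of length at most $4\pi$.

Let $S(a)=\oint_{\Gamma_a}y\,dx$. Then $|S'(a)|=\oint|F_a|\,dt$, where $dt=dx/F_y$ is the time along the curve. We claim that
\begin{equation}\label{logs}
|S'|=-\phi_+\log\zeta_+-\phi_-\log\zeta_-+\phi_0,
\end{equation}
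where $\phi_\pm,\phi_0$ are moderate functions of $a$ and $\phi_\pm$ are positive and appreciable, all with bounds independent of $\zeta$.

To see this, take square roots of $\mp(F-V_\pm)$ and of the deviation of $V_\pm$ from its extremum. The sum and difference of these roots form a moderate Morse chart near each saddle, in which
\[
\pm(F-E_*)=z_1z_2-\zeta_\pm(a),\qquad |z_1|,|z_2|<2\sigma,
\]
with $\sigma$ appreciable. In this chart the area density $|F_a|\,dx\,dy$ is $\sum\varrho_{ij}(a)z_1^iz_2^j\,dz_1dz_2$, with $\varrho_{00}$ positive and appreciable. One branch of $\Gamma_a$ in the square $|z_1|,|z_2|\le\sigma$ contributes
\[
\sum_{i,j}\varrho_{ij}\,\zeta_\pm^{\,j}\int_{\zeta_\pm/\sigma}^\sigma z^{i-j-1}dz=-\Big(\sum_j\varrho_{jj}\zeta_\pm^{\,j}\Big)\log\zeta_\pm+\text{a moderate function of }a .
\]
The other branch contributes the same logarithmic term. Outside the two squares, $F_y$ is appreciable on $\Gamma_a$ uniformly in $\zeta$, by \eqref{saddle}. So that part of the integral is moderate. This proves \eqref{logs}.

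At the end of $\mathcal I$ where $\zeta_\pm=\zeta^2$, we have $\zeta_\mp\ge\zeta$. There \eqref{logs} gives
\[
|S'|'=-\phi_\pm\zeta_\pm'\,\zeta^{-2}+O^*(\zeta^{-1}).
\]
For small $\zeta$ these two values have opposite signs. Hence $S''(a_\#)=0$ for some $a_\#\in\mathcal I$.

Fix $\zeta$. The curve $\Gamma=\Gamma_{a_\#}$ defines a regular torus
\[
\cM=\{(\theta,\,J_n+yu+a_\#w):\ (k\cdot\theta,y)\in\Gamma\}.
\]
Along the family $\Gamma_a$, the integrals $Z$ are linear in $a$, and the action $A$ is $S/(2\pi n)$ plus a linear function of $a$. So the curve $a\mapsto J'(a)$ lies in $\{N'=E_*\}$ and has zero acceleration at $a_\#$. Differentiating $N'(J'(a))=E_*$ twice shows that its velocity is a null vector of the twist form. Proposition~\ref{mk} now gives flex tori $\cT_n$ of Hamiltonians $H_n\to H$. They are as close to $\cM$ as we wish on the exponential scale.

\subsection*{Step 4: The shape of $\cT_n$}
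Parametrize $\Gamma$ by $(\mathsf x(s),\mathsf y(s))$, with $\mathsf x(s)-s$ periodic and bounded uniformly in $n$. Then
\[
\theta\mapsto\Big(\theta+\frac{\mathsf x(k\cdot\theta)-k\cdot\theta}{n^2}\,k,\ \ J_n+\mathsf y(k\cdot\theta)\,u+a_\#w\Big)
\]
parametrizes $\cM$ and converges uniformly to $(\theta,0)$. Hence $\cT_n\to\cT$ in $C^0$.

Fix $\delta>0$. By \eqref{rouche}, the three roots are those of a monic cubic $y^3+\sum p_i(x)y^{3-i}$ whose coefficients are holomorphic and $O(\ell^i)$ for $|\im x|<1$. We use Bronshtein's theorem in the form of \cite[Theorem 2.1]{PR}. It says that if such a cubic has only real roots on an interval, then on a smaller interval its continuous roots have Lipschitz constant at most $C\max_i\|p_i\|_{C^3}^{1/i}$, where $C$ depends only on the two intervals.

Therefore, where $\dist(x,x_\pm)\ge\delta$ for both signs, $\Gamma$ consists of three graphs of slope $O(\ell)$. They are appreciably separated, with an exponent independent of $\delta$. Take $L_0$ large in Proposition~\ref{mk}. In the final chart $\Psi$, the torus $\cT_n$ then lies in $|J-J_n|\le2\ell$. Over $\{\dist(k\cdot\theta,x_\pm)\ge2\delta\}$ it consists of three disjoint graphs $J=\Sigma_i(\theta)$, with $D\Sigma_i\to0$.

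Let $\pi_n$ be as in Theorem~\ref{T3}. The maps $\Theta=\pi_n\circ\Psi(\cdot,J_n)$ converge in $C^1$ to a diffeomorphism. On $|J-J_n|\le2\ell$, the map $\Xi=\Theta^{-1}\circ\pi_n\circ\Psi$ satisfies
\[
\Xi=\theta+O(\ell),\qquad\partial_\theta\Xi=1+o(1),\qquad\partial_J\Xi=O(1).
\]
Let $\dist(k\cdot\theta_0,x_\pm)\ge3\delta$ for both signs. All preimages of $\theta_0$ in $\cT_n$ lie over the ball of radius $\delta/n$ about $\theta_0$, since $n\ell\to0$. On each of the three graphs over this ball, $\Xi$ is $C^1$-close to the identity and moves points by $O(\ell)$. So each graph contains exactly one preimage, and it is a regular point.

The excluded points form two strips, whose images under $\Theta$ have volume $O(\delta)$. The homotopy condition follows from the $C^0$ convergence. Since $\delta$ is arbitrary, Theorem~\ref{T3} is proved.\qed

\section{Proofs of the main theorems}\label{s.end}

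\begin{proof}[Proof of Theorems~\ref{C} and~\ref{D}]
Fix a countable $C^1$-dense set of smooth embeddings $K:\T^d\to M$. For such a $K$ and an integer $j\ge\max(2,\sup|DK|)$, let $\cP(K,j)$ be the set of $C^1$ maps $\pi$ from the open $1/j$-neighborhood of $K(\T^d)$ to $\T^d$ such that
\begin{itemize}
\item $|D\pi|\le j$ and $D\pi$ is locally $j$-Lipschitz,
\item $\pi\circ K$ is a diffeomorphism with $|D(\pi\circ K)^{-1}|\le j$.
\end{itemize}
This set is compact for locally uniform $C^1$ convergence. If $\|K'-K\|_{C^1}<j^{-4}$, then $\pi\circ K'$ is also a diffeomorphism for each $\pi\in\cP(K,j)$.

Let $\mathcal Y(K,j)$ be the set of $H$ having a flex torus that is less than $j^{-4}$ from $K$ in $C^0$ and is a $1/j$-meander for every $\pi\in\cP(K,j)$. By Theorem~\ref{T1} and compactness, $\mathcal Y(K,j)$ is open. Its boundary is therefore nowhere dense. Let $\cR$ be the complement of the union of these countably many boundaries.

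Let $H\in\cR$ have a KAM torus $\cT$ whose twist form is not definite, with parametrization $K_0$. For each large $j$ choose $K$ with $\|K-K_0\|_{C^1}<j^{-4}$. By Theorem~\ref{T2}, $H$ is a limit of Hamiltonians with a flex torus satisfying the same inequality. By Theorem~\ref{T3} and the compactness of $\cP(K,j)$, each of them lies in the closure of $\mathcal Y(K,j)$. Hence so does $H$. Since $H\in\cR$, it belongs to $\mathcal Y(K,j)$.

Let $\cT_j$ be the corresponding flex torus. Any fixed $C^2$ map near $\cT$ that restricts to a diffeomorphism on $\cT$ belongs to $\cP(K,j)$ for all large $j$. So $\cT_j$ meanders along $\cT$, which proves (1).

For (2), change the sign of $H$ if necessary so that the twist form is positive. In a Birkhoff chart, $e^{CH}$ is strictly convex in $J$ near $\cT$ for large $C$. Extend it from a smaller neighborhood to a Tonelli Hamiltonian on $T^*\T^d$. An embedded invariant Lagrangian torus of such a Hamiltonian that is homotopic to the zero section and carries a flow conjugate to a linear one is a graph \cite{Pol,BP}. This applies to every KAM torus of $H$ that is $C^0$-close to $\cT$. So none of them is a $\delta$-meander for the projection to $\theta$ when $\delta<1$.
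\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $p\neq0$ be small, and let $\beta$ be a large constant times $\|p\|^{1/3}$. We first find a KAM torus $\cT_0$ of $h+p$ that is $O(\beta)$-close to $\{I=I_*\}$ in $C^2$ and whose twist form is not definite. If $h$ has a flex at $I_*$, Lemma~\ref{kamflex} provides one. If the twist form of $h$ takes both signs, choose $\omega'$ and rescale about $(\nabla h)^{-1}(\omega')$ as in the proof of that lemma. Lemma~\ref{lin} then gives a torus whose frequency and form $Q$ are within $O(\beta)$ of those of $h$ at $I_*$. Its twist form still takes both signs.

In both cases $\pi_\varphi$ is a diffeomorphism on $\cT_0$. If $h+p\in\cR$, repeated use of Theorem~\ref{D} gives a $\delta$-chain of $q$ flex tori arbitrarily near $\cT_0$. So the set of $p$ with such a chain in $\{|I-I_*|<C\|p\|^{1/3}\}$ is dense in the ball. It is open by Theorem~\ref{T1}, because the nearest point projection depends continuously in $C^1$ on the torus in $C^2$.
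\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $h+p\in\cR$ with $p\ne0$. We may assume $\delta<1/10$. Starting from $\cT_0$, we attach to each binary word $\mathsf w$ of length $q\ge1$ a flex torus $\cT_{\mathsf w}$, a parametrization of it, and a closed $C^0$-ball $\mathcal B_{\mathsf w}$ of radius less than $1/q$ about this parametrization.

The two children of a torus are distinct terms, far along, of a sequence meandering along it. They are disjoint, being distinct minimal sets. Their parametrizations lie in the interior of the parent's ball. The nearest point projection onto the parent has Lipschitz constant close to $1$ near the parent, and it is three-to-one on a child over most of the parent. So each child has at least twice the volume of its parent.

Fix a dense sequence of continuous functions on $\overline M$. Choose the balls nested and so small that their maps have images in a fixed compact part of the region, and that maps in sibling balls have disjoint images. We also require every $K\in\mathcal B_{\mathsf w}$ to satisfy the following, for some time $t_{\mathsf w}$.
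\begin{enumerate}
\item $K(\theta)\ne K(\theta')$ whenever $\dist(\theta,\theta')\ge1/q$.
\item Every orbit segment of length $t_{\mathsf w}$ starting in $K(\T^d)$ passes within $1/q$ of each point of $K(\T^d)$. The averages of each of the first $q$ functions over these segments vary by less than $1/q$.
\item The $d$-dimensional Hausdorff measure of $K(\T^d)$ is at least half that of $\cT_{\mathsf w}$.
\end{enumerate}
Conditions (1) and (2) are open, and they hold at the center of the ball because the flow on $\cT_{\mathsf w}$ is minimal and uniquely ergodic. Condition (3) holds in a small ball because the nearest point projection maps $K(\T^d)$ onto $\cT_{\mathsf w}$, by degree.

Each infinite word gives a $\delta$-chain whose parametrizations converge uniformly. Different words give limits with disjoint images. Each image is invariant, being a Hausdorff limit of invariant sets. By (1) it is an embedded torus. By (2) its flow is minimal and uniquely ergodic. By (3) it has infinite $d$-dimensional measure. Finally, by minimality, finitely many flow images of any nonempty relatively open subset cover it. The flow maps are Lipschitz, so that subset also has infinite measure.
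\end{proof}

\end{document}
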